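\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\G}{\mathbb G}
\newcommand*{\HH}{\mathbb H}
\newcommand*{\WW}{\mathbb W}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Kils}{\mathcal K}
\newcommand*{\Lils}{\mathcal L}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\U}{\mathcal U}
\newcommand*{\Test}{\mathcal T}
\newcommand*{\Rmat}{\mathcal R}
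\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\Tame}{\mathfrak T}
\newcommand*{\Cont}{\mathfrak C}
\newcommand*{\sq}{\mathbin{\square}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Minimal functorial crossed products]{Quantum group-twisted tensor products are the minimal functorial crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the twisted tensor product of Meyer, Roy and Woronowicz by allowing one of the two coactions to be tame instead of continuous; for a regular quantum group, these notions agree. Then we show that every functorial nonzero crossed product of such coactions maps onto the twisted tensor product for exactly one bicharacter. It is a quotient of the maximal twisted tensor product if it admits compressions, but not in general. For an arbitrary $\Cst$-quantum group, every monoidal nonzero crossed product of continuous coactions lies between the maximal and the minimal twisted tensor product for a unique R-matrix.
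\end{abstract}

\maketitle

\section{Introduction}

Tensor products, skew-commutative tensor products and crossed products for group actions share some features. Each contains two $\Cst$-algebras $C$ and $D$ in its multiplier algebra, is the closed linear span of the products $cd$, and is functorial. Meyer, Roy and Woronowicz~\cite{MRW1} obtain the spatial versions of all three from one construction. It starts with $\Cst$-quantum groups $\G=(A,\Delta_A)$ and $\HH=(B,\Delta_B)$, a bicharacter $\chi\in\U(\hat A\otimes\hat B)$, and continuous coactions $\gamma$ of $\G$ on $C$ and $\delta$ of $\HH$ on $D$. Representations $\alpha$ of $A$ and $\beta$ of $B$ on a Hilbert space $\Hils$ give morphisms
\begin{equation}\label{eq:iota}
\iota_C(c)\defeq\bigl((\Id\otimes\alpha)\gamma(c)\bigr)_{13},\qquad
\iota_D(d)\defeq\bigl((\Id\otimes\beta)\delta(d)\bigr)_{23}
\end{equation}
to $C\otimes D\otimes\Comp(\Hils)$. The main theorem of~\cite{MRW1} says that if $(\alpha,\beta)$ is a $\chi$-Heisenberg pair, then $\iota_C(C)\cdot\iota_D(D)$ is a $\Cst$-algebra $C\boxtimes_\chi D$, which is functorial and independent of the pair.

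We shall prove this under a weaker hypothesis, and then prove a converse. The features listed above are enough to produce a bicharacter, and $\boxtimes_\chi$ is the smallest construction belonging to it.

First, only one of the coactions has to satisfy the Podle\'s condition (Theorem~\ref{the:existence}). The other may be \emph{tame}. This class contains the weakly continuous coactions of Baaj, Skandalis and Vaes~\cite{BSV}. For regular $\G$, it consists of the continuous coactions. In general, it is not enough that both coactions are tame. In this setting, the Heisenberg pairs are the only pairs for which~\eqref{eq:iota} always gives a $\Cst$-algebra (Theorem~\ref{the:converse}).

Secondly, let $C\sq D$ be any nonzero crossed product of $C$ and $D$ that is functorial for equivariant morphisms. We assume no commutation relation, no spatial form and no associativity. Our main result, Theorem~\ref{the:main}, gives natural surjections
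\[
C\sq D\twoheadrightarrow C\boxtimes_\chi D
\]
for exactly one bicharacter $\chi$. They are isomorphisms if and only if $\sq$ preserves injective morphisms. So bicharacters classify the minimal functorial crossed products. If $\G$ or $\HH$ is regular, this holds on the categories of continuous coactions used in~\cite{MRW1}. That covers locally compact groups, their duals, and compact and discrete quantum groups.

Thirdly, one may expect that $C\sq D$ is a quotient of the maximal twisted tensor product $C\boxtimes^{\max}_\chi D$ of Roy and Timmermann~\cite{RT}. We prove this if $\sq$ is also functorial for compressions to invariant corners (Theorem~\ref{the:max}). Without such a hypothesis it is false, even for group actions and $\chi=1$ (Theorem~\ref{the:exotic}).

Finally, let $\G=\HH$ and let $\sq$ be a monoidal structure on the continuous coactions. Then neither regularity nor compressions are needed. Theorem~\ref{the:monoidal} gives a unique R-matrix $\Rmat$ with surjections
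\[
C\boxtimes^{\max}_\Rmat D\twoheadrightarrow C\sq D\twoheadrightarrow C\boxtimes_\Rmat D.
\]

One case remains open: a functor that is not monoidal and is defined only on continuous coactions, where both quantum groups are non-regular. Section~\ref{sec:nonsemiregular} shows that this case cannot be decided from the crossed product of $A$ and $B$ alone.

The closest earlier result is due to Woronowicz~\cite{Wor}. He shows that a monoidal structure on the continuous coactions of $\G$ is one of the products $\boxtimes_\Rmat$ from~\cite{MRW2} if it has three properties. It must be a crossed product, preserve injective morphisms, and reduce to the minimal tensor product when one coaction is trivial. Theorem~\ref{the:monoidal} shows that the third property is redundant, and it describes what happens when the second is weakened to $C\sq D\neq0$. Theorem~\ref{the:main} also drops associativity and allows two different quantum groups. We take from~\cite{Wor} the strategy of showing that a certain commutator has a trivial last leg.

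The proof of Theorem~\ref{the:existence} refines the argument in~\cite{MRW1}, which builds on~\cite{Vaes,NV}. Our compression property is modelled on the projection property of Buss, Echterhoff and Willett~\cite{BEW}. Takesaki's theorem on the minimality of the spatial norm~\cite{Tak} and its graded analogue~\cite{CRZ} are similar in spirit to Theorem~\ref{the:main}. They concern norms on a given $^*$-algebra, whereas here the multiplication is unknown as well.

\section{Preliminaries}

We use the conventions of~\cite{MRW1}. Thus $X\cdot Y$ is the closed linear span of the products $xy$, a morphism $C\to E$ is a nondegenerate $^*$-homomorphism $C\to\Mult(E)$, and $\sigma$ is the tensor flip. A morphism written as a leg index is applied to that leg. Representations are nondegenerate and act on nonzero Hilbert spaces. Coactions are on nonzero $\Cst$-algebras.

\subsection{Crossed products}

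A \emph{crossed product} of $C$ and $D$ is a $\Cst$-algebra $E$ with morphisms $j_C\colon C\to E$ and $j_D\colon D\to E$ such that $E=j_C(C)\cdot j_D(D)$. For morphisms $\varphi$ and $\psi$ from $C$ and $D$ to the same algebra, $\varphi(C)\cdot\psi(D)$ is a $\Cst$-algebra if and only if it equals $\psi(D)\cdot\varphi(C)$. Then it is a crossed product.

A \emph{quotient map} between crossed products is a $^*$-homomorphism that sends $j_C(c)j_D(d)$ to $j'_C(c)j'_D(d)$. It is unique and surjective, and its extension to multipliers intertwines the morphisms from $C$ and $D$. An injective quotient map is called an \emph{equivalence}.

\subsection{Quantum groups and coactions}

Let $\G=(A,\Delta_A)$ be generated by a modular multiplicative unitary $\WW$ on a separable Hilbert space $\Hils_A$, as in~\cite{SW}. Then $\WW=(\hat\pi\otimes\pi)W^A$ for faithful representations $\hat\pi$ and $\pi$ and the reduced bicharacter $W^A\in\U(\hat A\otimes A)$. The slices of $W^A$ are dense in $A$ and $\hat A$, and
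\begin{equation}\label{eq:W}
(\Id\otimes\Delta_A)W^A=W^A_{12}W^A_{13},\qquad
(\hat\Delta_A\otimes\Id)W^A=W^A_{23}W^A_{13}.
\end{equation}
For $\HH$ we write $\WW^B$, $\Hils_B$, $\pi_B$, $\hat\pi_B$ and $W^B$.

Let $\Kils$ be the conjugate space of $\Hils_A$ and let $\Comp\defeq\Comp(\Kils)$. Composing $\pi$ and $\hat\pi$ with the unitary antipodes and the transposition gives faithful representations $\rho$ and $\hat\rho$ on $\Kils$. The unitary antipode is ultraweakly continuous, so $\pi$ and $\rho$ give the same normal functionals on $A$. Define the corepresentations
\[
V\defeq(\hat\pi\otimes\Id)W^A,\qquad U\defeq(\hat\rho\otimes\Id)W^A\in\U(\Comp\otimes A).
\]
By \cite[Section~3]{MRW1}, we have $W^A_{\hat\pi3}W^A_{1\pi}=W^A_{1\pi}W^A_{13}W^A_{\hat\pi3}$ and $W^A_{1\rho}W^A_{\hat\rho3}=W^A_{\hat\rho3}W^A_{13}W^A_{1\rho}$. Slicing the first leg gives
\begin{equation}\label{eq:implement}
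(\pi\otimes\Id)\Delta_A(a)=V(\pi(a)\otimes1)V^*,\qquad
\sigma(\Id\otimes\rho)\Delta_A(a)=U^*(\rho(a)\otimes1)U.
\end{equation}

\begin{theorem}[{\cite[Section~2]{MRW0}}]\label{the:constant}
If $a,b\in\Bound(\Hils_A)$ satisfy $\WW(a\otimes1)\WW^*=1\otimes b$, then $a$ and $b$ are scalars.
\end{theorem}

We also write $\xi_i$ for the operator that inserts a vector $\xi$ in the $i$th leg. Let $\mathcal C(\WW)$ be the closed linear span of the operators $\xi_1^*\WW\eta_2$ on $\Hils_A$. We call $\G$ \emph{regular} if $\mathcal C(\WW)=\Comp(\Hils_A)$. Then $(\Comp(\Hils_A)\otimes1)\cdot V\cdot(1\otimes A)=\Comp(\Hils_A)\otimes A$ by \cite[Section~3]{BS}. Applying the transposition, the unitary antipode and the adjoint, we get
\begin{equation}\label{eq:regular}
(\Comp\otimes1)\cdot U^*\cdot(1\otimes A)=\Comp\otimes A.
\end{equation}

A \emph{coaction} is an injective morphism $\gamma\colon C\to C\otimes A$ with $(\gamma\otimes\Id)\gamma=(\Id\otimes\Delta_A)\gamma$. It is \emph{continuous} if it satisfies the Podle\'s condition $\gamma(C)\cdot(1\otimes A)=C\otimes A$. Let $\Cont(\G)$ be the category of continuous coactions and equivariant morphisms. A multiplier $x$ is \emph{invariant} if $\gamma(x)=x\otimes1$. For a representation $\alpha$ of $A$, let $\gamma_\alpha\defeq(\Id\otimes\alpha)\gamma$. Equation~\eqref{eq:implement} gives
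\begin{equation}\label{eq:absorb}
(\gamma_\pi\otimes\Id)\gamma_\alpha(c)=V_{2\alpha}\gamma_\pi(c)_{12}V_{2\alpha}^*.
\end{equation}
In particular, $\gamma_\alpha$ is injective.

\subsection{Heisenberg pairs}

A \emph{bicharacter} is a unitary $\chi\in\U(\hat A\otimes\hat B)$ with $(\hat\Delta_A\otimes\Id)\chi=\chi_{23}\chi_{13}$ and $(\Id\otimes\hat\Delta_B)\chi=\chi_{12}\chi_{13}$. For morphisms $\alpha\colon A\to E$ and $\beta\colon B\to E$, let
\[
T(\alpha,\beta)\defeq(W^A_{1\alpha})^*(W^B_{2\beta})^*W^A_{1\alpha}W^B_{2\beta}\in\U(\hat A\otimes\hat B\otimes E).
\]
A pair of representations $(\alpha,\beta)$ is a \emph{$\chi$-Heisenberg pair} if $T(\alpha,\beta)=\chi_{12}$. Such pairs exist for every $\chi$ by \cite[Section~3]{MRW1}. For $\lambda\colon A\to E'$, we write $\lambda*\alpha\defeq(\lambda\otimes\alpha)\Delta_A$, and similarly for $B$.

\begin{lemma}\label{lem:T}
\textup{(1)} If $E\ne0$ and $T(\alpha,\beta)$ has a trivial last leg, then it is $\chi_{12}$ for a bicharacter $\chi$.

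\textup{(2)} For morphisms $\lambda\colon A\to E'$ and $\mu\colon B\to E'$,
\[
T(\lambda*\alpha,\mu*\beta)=(W^A_{1\alpha})^*(W^B_{2\beta})^*\,T(\lambda,\mu)\,W^A_{1\alpha}W^B_{2\beta}.
\]
This is $T(\alpha,\beta)$ if $\lambda$ and $\mu$ commute.
\end{lemma}

\begin{proof}
In (1), slicing with a state gives $\chi\in\U(\hat A\otimes\hat B)$ with $W^A_{1\alpha}W^B_{2\beta}=W^B_{2\beta}W^A_{1\alpha}\chi_{12}$. Using this relation twice, we find
\begin{align*}
W^A_{2\alpha}W^A_{1\alpha}W^B_{3\beta}&=W^B_{3\beta}W^A_{2\alpha}W^A_{1\alpha}\chi_{23}\chi_{13},\\
W^A_{1\alpha}W^B_{3\beta}W^B_{2\beta}&=W^B_{3\beta}W^B_{2\beta}W^A_{1\alpha}\chi_{12}\chi_{13}.
\end{align*}
Compare this with the result of applying $\hat\Delta_A$ or $\hat\Delta_B$ to the relation. For~(2), insert $W^A_{1,\lambda*\alpha}=W^A_{1\lambda}W^A_{1\alpha}$ and $W^B_{2,\mu*\beta}=W^B_{2\mu}W^B_{2\beta}$, and commute factors that lie in disjoint legs.
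\end{proof}

We recall some results of~\cite{MRW0}; see also \cite[Section~2]{MRW1}. The bicharacter $\hat\chi\defeq\sigma(\chi^*)$ determines a morphism $\hat\Delta_R\colon B\to B\otimes\hat A$ with $(\Id\otimes\hat\Delta_R)W^B=W^B_{12}\hat\chi_{13}$. Each continuous coaction $\delta$ of $\HH$ on $D$ induces a unique continuous coaction $\hat\delta\colon D\to D\otimes\hat A$ with
\begin{equation}\label{eq:induced}
(\delta\otimes\Id)\hat\delta=(\Id\otimes\hat\Delta_R)\delta,
\end{equation}
and equivariant morphisms remain equivariant.

A $\chi$-Heisenberg pair satisfies $(W^A_{1\alpha})^*W^B_{2\beta}W^A_{1\alpha}=W^B_{2\beta}\chi_{12}^*$. Slicing gives $(W^A_{1\alpha})^*(1\otimes\beta(b))W^A_{1\alpha}=\sigma(\beta\otimes\Id)\hat\Delta_R(b)$. So~\eqref{eq:induced} implies
\begin{equation}\label{eq:conjugate}
(W^A_{1\alpha})^*\,\delta_\beta(d)_{23}\,W^A_{1\alpha}=(\Id\otimes\delta_\beta)\sigma\hat\delta(d)
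\qquad\text{in }\Mult(\hat A\otimes D\otimes\Comp(\Hils)).
\end{equation}

\section{Twisted tensor products for tame coactions}

This section introduces tame coactions and extends $\boxtimes_\chi$ to them.

\begin{definition}
Let $\gamma$ be a coaction of $\G$ on $C$. A closed subspace $X\subseteq C$ is \emph{stable} if it is the closed linear span of the slices $(\Id\otimes\omega)\gamma_\pi(x)$ for $x\in X$ and $\omega\in\Bound(\Hils_A)_*$. The coaction is \emph{tame} if a stable subspace generates $C$ as a $\Cst$-algebra. Let $\Tame(\G)$ be the category of tame coactions and equivariant morphisms.
\end{definition}

Weak continuity in the sense of~\cite{BSV} means that $C$ itself is stable. The idea of asking only that the slices generate $C$ appears in the weak actions of Roy and Woronowicz~\cite{RW}.

Fix a bicharacter $\chi$. For a coaction $\gamma$ of $\G$ and a continuous coaction $\delta$ of $\HH$, define morphisms
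\[
\gamma^\flat\defeq\sigma(\Id\otimes\rho)\gamma\colon C\to\Comp\otimes C,\qquad
\delta^\sharp\defeq\sigma(\Id\otimes\hat\rho)\hat\delta\colon D\to\Comp\otimes D.
\]
A subspace $X$ is stable if and only if $\Comp_1\cdot\gamma^\flat(X)\cdot\Comp_1=\Comp\otimes X$. This follows, in particular, from $\gamma(X)\cdot(1\otimes A)=X\otimes A$. Equations \eqref{eq:implement} and~\eqref{eq:conjugate} give
\begin{align}
(\Id\otimes\gamma)\gamma^\flat(c)&=U_{13}^*\,\gamma^\flat(c)_{12}\,U_{13},\label{eq:flat}\\
(\Id\otimes\delta_\beta)\delta^\sharp(d)&=U_{1\alpha}^*\,\delta_\beta(d)_{23}\,U_{1\alpha},\label{eq:sharp}
\end{align}
where $(\alpha,\beta)$ is any $\chi$-Heisenberg pair.

\begin{example}\label{exa:test}
Let $\Test\defeq\Comp(\C\oplus\Kils)$ and let $p\in\Test$ be the projection onto~$\C$. We identify $\Kils$ with $(1-p)\Test p$. Let $\tilde U\defeq1\oplus U$. For a continuous coaction $(C,\gamma)$, define a coaction on $\Test\otimes C$ by
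\[
\tilde\gamma(x)\defeq\tilde U_{13}\,(\Id\otimes\gamma)(x)\,\tilde U_{13}^*.
\]
The subspace $X\defeq\Test p\otimes C$ generates $\Test\otimes C$, and $\tilde\gamma(X)\cdot A_3=\tilde U_{13}(X\otimes A)=X\otimes A$. So $\tilde\gamma$ is tame. For $C=\C$, we get a tame coaction on $\Test$. It fixes $p$ and sends $\xi\in\Kils$ to $U(\xi\otimes1)$.
\end{example}

The next proof follows \cite[Proposition~5.8]{BSV}.

\begin{proposition}\label{pro:regular}
If $\G$ is regular, then $\Tame(\G)=\Cont(\G)$.
\end{proposition}

\begin{proof}
Let $X$ be stable. We use \eqref{eq:flat}, then $U_{13}\Comp_1\cdot A_3=A_3\cdot\Comp_1$, and then~\eqref{eq:regular}:
\begin{align*}
\Comp\otimes\bigl(\gamma(X)\cdot(1\otimes A)\bigr)
&=\Comp_1\cdot U_{13}^*\gamma^\flat(X)_{12}U_{13}\cdot\Comp_1\cdot A_3\\
&=\Comp_1\cdot U_{13}^*\cdot A_3\cdot\gamma^\flat(X)_{12}\cdot\Comp_1
=\Comp\otimes X\otimes A.
\end{align*}
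So $\gamma(X)\cdot(1\otimes A)=X\otimes A$. The same holds for the stable subspace $X^*$. This property passes to products and closed sums of subspaces, and hence to the $\Cst$-algebra generated by $X$.
\end{proof}

\begin{definition}
Morphisms $\varphi\colon C\to E$ and $\psi\colon D\to E$ are said to \emph{$\chi$-commute} if $(\Id\otimes\varphi)\gamma^\flat(c)$ and $(\Id\otimes\psi)\delta^\sharp(d)$ commute for all $c\in C$ and $d\in D$.
\end{definition}

\begin{lemma}\label{lem:algebra}
Let $\gamma$ be tame and $\delta$ continuous. If $\varphi$ and $\psi$ $\chi$-commute, then $\varphi(C)\cdot\psi(D)=\psi(D)\cdot\varphi(C)$.
\end{lemma}

\begin{proof}
Let $X$ be a stable generating subspace. Put $X'\defeq(\Id\otimes\varphi)\gamma^\flat(X)$ and $D'\defeq(\Id\otimes\psi)\delta^\sharp(D)$. Since $\hat\delta$ is continuous, $D'\cdot\Comp_1=\Comp\otimes\psi(D)=\Comp_1\cdot D'$. Hence
\[
\Comp\otimes(\varphi(X)\cdot\psi(D))=\Comp_1\cdot X'\cdot D'\cdot\Comp_1
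=\Comp_1\cdot D'\cdot X'\cdot\Comp_1=\Comp\otimes(\psi(D)\cdot\varphi(X)).
\]
Thus $\varphi(X)\cdot\psi(D)=\psi(D)\cdot\varphi(X)$. This passes to $X^*$, to products and to closed sums.
\end{proof}

\begin{theorem}\label{the:existence}
Let $\gamma$ be tame, let $\delta$ be continuous, and let $(\alpha,\beta)$ be a $\chi$-Heisenberg pair. Then $C\boxtimes_\chi D\defeq\iota_C(C)\cdot\iota_D(D)$ is a nonzero crossed product of $C$ and $D$. Up to equivalence, it is independent of $(\alpha,\beta)$. It is functorial for equivariant morphisms and preserves injective morphisms.
\end{theorem}

\begin{proof}
In $\Mult(\Comp\otimes C\otimes D\otimes\Comp(\Hils))$, Equations \eqref{eq:flat} and~\eqref{eq:sharp} say that
\[
(\Id\otimes\iota_C)\gamma^\flat(c)=U_{1\alpha}^*\gamma^\flat(c)_{12}U_{1\alpha},\qquad
(\Id\otimes\iota_D)\delta^\sharp(d)=U_{1\alpha}^*\delta_\beta(d)_{34}U_{1\alpha}.
\]
These elements commute. So Lemma~\ref{lem:algebra} gives a crossed product. It is nonzero because $\iota_C$ and $\iota_D$ are nondegenerate.

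Now apply the injective morphism $\gamma_\pi$ to the leg $C$, and then conjugate by $V_{2\alpha}^*$ in $\Mult(C\otimes\Comp(\Hils_A)\otimes D\otimes\Comp(\Hils))$. By \eqref{eq:absorb} and~\eqref{eq:conjugate}, this turns $(\iota_C,\iota_D)$ into the image of the pair
\[
c\mapsto\gamma_\pi(c)_{12},\qquad d\mapsto\bigl(\sigma(\Id\otimes\hat\pi)\hat\delta(d)\bigr)_{23}
\]
under the injective morphism $\Id\otimes\Id\otimes\delta_\beta$. This pair does not involve $(\alpha,\beta)$.

For equivariant morphisms $f$ and $g$, the morphism $f\otimes g\otimes\Id$ intertwines the maps~\eqref{eq:iota}. Its restriction is the required morphism, and it is injective if $f$ and $g$ are.
\end{proof}

\section{A characterisation of Heisenberg pairs}

We now consider~\eqref{eq:iota} for an arbitrary pair of representations. A single choice of $C$ and $D$ detects whether the pair is a Heisenberg pair.

\begin{theorem}\label{the:converse}
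For representations $\alpha$ of $A$ and $\beta$ of $B$ on $\Hils$, the following are equivalent:
\begin{enumerate}
\item $(\alpha,\beta)$ is a $\chi$-Heisenberg pair for some bicharacter $\chi$;
\item $\iota_C(C)\cdot\iota_D(D)$ is a $\Cst$-algebra for all $C\in\Tame(\G)$ and $D\in\Cont(\HH)$;
\item $\iota_C(C)\cdot\iota_D(D)$ is a $\Cst$-algebra for $C=\Test$ and $D=(B,\Delta_B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{the:existence}, only (3)$\Rightarrow$(1) needs a proof. The projection $\iota_\Test(p)=p_1$ commutes with $\iota_B(B)$. Multiply the equation $\iota_B(B)\cdot\iota_\Test(\Test)=\iota_\Test(\Test)\cdot\iota_B(B)$ by $1-p_1$ on the left and by $p_1$ on the right. Since $\iota_\Test(\xi)=U_{1\alpha}\xi_1$ for $\xi\in\Kils$, we get
\[
U_{1\alpha}^*\,\iota_B(b)\,U_{1\alpha}\,\xi_1\in\Kils_1\cdot\iota_B(B)\qquad\text{for all }b\in B,\ \xi\in\Kils.
\]
Let $\alpha'\defeq1\otimes\alpha$ and $\beta'\defeq\pi_B*\beta$, both acting on $\Hils_B\otimes\Hils$. Let $N\defeq\beta'(B)''$. We have shown that all matrix coefficients of $U_{1\alpha'}^*(1\otimes\beta'(b))U_{1\alpha'}$ in the first leg belong to $\beta'(B)$. Therefore,
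\[
U_{1\alpha'}^*(1\otimes N)U_{1\alpha'}\subseteq\Bound(\Kils)\mathbin{\bar\otimes}N.
\]
Represent the first two legs of $T(\alpha',\beta')$ by $\hat\rho$ and $\hat\pi_B$. The result is
\[
\bigl(U_{1\alpha'}^*(W^B_{\hat\pi_B\beta'})^*U_{1\alpha'}\bigr)W^B_{\hat\pi_B\beta'}\in\Bound(\Kils\otimes\Hils_B)\mathbin{\bar\otimes}N.
\]
On the other hand, $W^B_{2\beta'}=W^B_{2\pi_B}W^B_{2\beta}$, and $W^B_{2\pi_B}$ commutes with $W^A_{1\alpha'}$. So $T(\alpha',\beta')$ is $T(\alpha,\beta)$ with a trivial leg $\Hils_B$ inserted. Hence every normal slice $m\in\Bound(\Hils)$ of $(\hat\rho\otimes\hat\pi_B\otimes\Id)T(\alpha,\beta)$ satisfies $1\otimes m\in N$.

We claim that such an $m$ is a scalar. Let $Y\defeq(\hat\pi_B\otimes\beta)W^B$. By~\eqref{eq:implement} for $\HH$, we have $N=Y(\pi_B(B)''\otimes1)Y^*$. So $1\otimes m=Y(b\otimes1)Y^*$ for some $b\in\Bound(\Hils_B)$. The pentagon equation gives $Y_{23}\WW^B_{12}=\WW^B_{12}Y_{13}Y_{23}$, and hence
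\[
Y_{23}\WW^B_{12}\,b_1\,(\WW^B_{12})^*Y_{23}^*=\WW^B_{12}Y_{13}\,b_1\,Y_{13}^*(\WW^B_{12})^*=m_3.
\]
Thus $\WW^B_{12}b_1(\WW^B_{12})^*=Y_{23}^*m_3Y_{23}$ has a trivial first leg. By Theorem~\ref{the:constant}, $b$ is a scalar, and so is $m$. Hence $T(\alpha,\beta)$ has a trivial last leg, and Lemma~\ref{lem:T}(1) finishes the proof.
\end{proof}

\begin{corollary}\label{cor:unique}
If some crossed product of $\Test$ and $B$ has quotient maps onto both $\Test\boxtimes_\chi B$ and $\Test\boxtimes_{\chi'}B$, then $\chi=\chi'$.
\end{corollary}

\begin{proof}
Let $(\alpha,\beta)$ be the direct sum of a $\chi$-Heisenberg pair and a $\chi'$-Heisenberg pair. Then $\iota_\Test(\Test)\cdot\iota_B(B)$ is the image of the direct sum of the two quotient maps, so it is a $\Cst$-algebra. By Theorem~\ref{the:converse}, $T(\alpha,\beta)=\chi_{12}\oplus\chi'_{12}$ has a trivial last leg.
\end{proof}

\section{Crossed product functors}

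\begin{definition}
A \emph{crossed product functor} on $\Tame(\G)\times\Cont(\HH)$ or on $\Cont(\G)\times\Cont(\HH)$ assigns to each pair of objects a nonzero crossed product $(C\sq D,j_C,j_D)$. We require that for all equivariant morphisms $f\colon C\to C'$ and $g\colon D\to D'$, there is a morphism $f\sq g\colon C\sq D\to C'\sq D'$ with $(f\sq g)j_C=j_{C'}f$ and $(f\sq g)j_D=j_{D'}g$.
\end{definition}

The morphism $f\sq g$ is unique, and quotient maps between crossed product functors are automatically natural. The condition $C\sq D\neq0$ excludes constructions such as $C^{\mathrm{ab}}\otimes D$, where $C^{\mathrm{ab}}$ is the abelianisation. We often write $j$ for both $j_C$ and $j_D$.

\begin{theorem}\label{the:main}
Let $\G$ and $\HH$ be $\Cst$-quantum groups and let $\sq$ be a crossed product functor on $\Tame(\G)\times\Cont(\HH)$. There is exactly one bicharacter $\chi$ for which there are quotient maps
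\[
\Lambda_{C,D}\colon C\sq D\to C\boxtimes_\chi D\qquad\text{for all }C,D.
\]
Moreover, the following are equivalent:
\begin{enumerate}
\item all $\Lambda_{C,D}$ are isomorphisms;
\item $f\sq g$ is injective whenever $f$ and $g$ are;
\item $\sq$ is minimal, that is, every family of quotient maps from $\sq$ to a crossed product functor consists of isomorphisms.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
If $\G$ or $\HH$ is regular, Theorem~\textup{\ref{the:main}} holds for crossed product functors on $\Cont(\G)\times\Cont(\HH)$.
\end{corollary}

We first prove two lemmas. They hold on either pair of categories, without regularity. The first is a weak form of the third property in~\cite{Wor}. Here it follows from functoriality alone.

\begin{lemma}\label{lem:invariant}
If $x\in\Mult(C)$ is invariant, then $j_C(x)$ commutes with $j_D(D)$. The same holds with $C$ and $D$ exchanged.
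\end{lemma}

\begin{proof}
Give $I\defeq\mathrm C[0,1]$ the trivial coaction and let $t\in I$ be the coordinate function. Let $e\colon I\to I$ be the morphism $h\mapsto h(0)1$ and let $\theta\defeq e\sq\Id_D$. Then
\[
(\Id-\theta)\bigl(j(h)j(d)\bigr)=j(h-h(0)1)j(d).
\]
So $\Id-\theta$ maps $I\sq D$ into $j(t)\cdot(I\sq D)$. The element $j(d)j(t)$ belongs to $I\sq D$ and is killed by $\theta$. Hence $j(d)j(t)\in j(t)\cdot(I\sq D)$.

An invariant multiplier $y$ of $C$ with $0\le y\le1$ defines an equivariant morphism $I\to C$, $t\mapsto y$. Functoriality gives
\[
j_D(d)j_C(y)\in j_C(y)\cdot\Mult(C\sq D).
\]
Represent $C\sq D$ faithfully. Then $j_D(D)$ leaves the closed range of $j_C(y)$ invariant. Being self-adjoint, $j_D(D)$ commutes with the range projection of $j_C(y)$.

We may assume $x=x^*$. Take for $y$ a positive multiple of $(x-s)_+$ with $s\in\mathbb R$. This shows that $j_D(D)$ commutes with all spectral projections of $j_C(x)$. The other statement is symmetric.
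\end{proof}

For an infinite-dimensional Hilbert space $\Lils$, let
\[
E_\Lils\defeq(\Comp(\Lils)\otimes A)\sq(\Comp(\Lils)\otimes B),
\]
with the coactions $\Id\otimes\Delta_A$ and $\Id\otimes\Delta_B$. By Lemma~\ref{lem:invariant}, the two copies of $\Comp(\Lils)$ in $\Mult(E_\Lils)$ commute with each other and with the copies of $A$ and $B$. So $E_\Lils$ has a faithful representation on $\Lils\otimes\Lils\otimes\Hils$, for some $\Hils\neq0$, with
\[
j(k\otimes a)=k\otimes1\otimes\alpha(a),\qquad j(k\otimes b)=1\otimes k\otimes\beta(b).
\]
We call $(\alpha,\beta)$ an \emph{$\Lils$-pair}. It comes from a representation of $A\sq B$ because $a\mapsto1\otimes a$ and $b\mapsto1\otimes b$ are equivariant.

\begin{lemma}\label{lem:Lpair}
Let $C$ and $D$ have faithful representations on $\Lils$. Define $\iota_C$ and $\iota_D$ using an $\Lils$-pair. Then $\iota_C(C)\cdot\iota_D(D)$ is a $\Cst$-algebra and there is a quotient map $C\sq D\to\iota_C(C)\cdot\iota_D(D)$. This map is injective if $\sq$ preserves injective morphisms.
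\end{lemma}

\begin{proof}
Let $\varphi$ and $\psi$ be the faithful representations. Then $f\defeq(\varphi\otimes\Id)\gamma$ and $g\defeq(\psi\otimes\Id)\delta$ are injective equivariant morphisms to $\Comp(\Lils)\otimes A$ and $\Comp(\Lils)\otimes B$. Compose $f\sq g$ with the faithful representation of $E_\Lils$ above. This sends $j_C(c)j_D(d)$ to $(\varphi\otimes\psi\otimes\Id)(\iota_C(c)\iota_D(d))$, and $\varphi\otimes\psi\otimes\Id$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
The algebras $\Test$ and $B$ are separable, so they have faithful representations on every infinite-dimensional $\Lils$. By Lemma~\ref{lem:Lpair} and Theorem~\ref{the:converse}, each $\Lils$-pair is a Heisenberg pair for some bicharacter $\chi$, and $\Test\sq B$ maps onto $\Test\boxtimes_\chi B$. By Corollary~\ref{cor:unique}, $\chi$ is the same for all $\Lils$ and all $\Lils$-pairs, and no other bicharacter has the required property.

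Given $C$ and $D$, choose $\Lils$ large enough to represent both faithfully. Lemma~\ref{lem:Lpair} gives $\Lambda_{C,D}$ and shows (2)$\Rightarrow$(1). Theorem~\ref{the:existence} gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(1) is clear.

For (1)$\Rightarrow$(3), suppose that $\boxtimes_\chi$ maps onto a crossed product functor $\sq'$. Then $\sq'$ maps onto some $\boxtimes_{\chi'}$, and $\chi'=\chi$ by uniqueness. The composite $C\boxtimes_\chi D\to C\sq'D\to C\boxtimes_\chi D$ is the identity, so the first map is injective.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:main}}]
If $\G$ is regular, use Proposition~\ref{pro:regular}. If $\HH$ is regular, exchange the two variables. A pair $(\alpha,\beta)$ is $\chi$-Heisenberg if and only if $(\beta,\alpha)$ is $\hat\chi$-Heisenberg, so $C\boxtimes_\chi D\cong D\boxtimes_{\hat\chi}C$.
\end{proof}

\section{Comparison with the maximal twisted tensor product}

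A pair of representations $(\bar\alpha,\bar\beta)$ is \emph{$\chi$-anti-Heisenberg} if $W^B_{2\bar\beta}W^A_{1\bar\alpha}=\chi_{12}W^A_{1\bar\alpha}W^B_{2\bar\beta}$. Let $\gamma$ and $\delta$ be continuous. The crossed product $C\boxtimes^{\max}_\chi D$ of~\cite{RT} is universal for pairs of morphisms $(\varphi,\psi)$ such that
\begin{equation}\label{eq:RT}
[(\varphi\otimes\bar\alpha)\gamma(c),(\psi\otimes\bar\beta)\delta(d)]=0
\end{equation}
for all $c\in C$, $d\in D$ and all $\chi$-anti-Heisenberg pairs. It maps onto $C\boxtimes_\chi D$, and it is $C\otimes_{\max}D$ if $\chi=1$.

\begin{lemma}\label{lem:RT}
If $\varphi$ and $\psi$ $\chi$-commute, then they satisfy~\eqref{eq:RT}.
\end{lemma}

\begin{proof}
We first claim that
\[
(\delta^\sharp\otimes\Id)\delta_{\bar\beta}(d)=U_{1\bar\alpha}\,\delta_{\bar\beta}(d)_{23}\,U_{1\bar\alpha}^*.
\]
Applying the injective map $\delta$ to the leg $D$ and using~\eqref{eq:induced} reduces this to $(D,\delta)=(B,\Delta_B)$. In that case, apply both sides to the second leg of $W^B$, whose first leg we label $0$. We get $W^B_{02}\hat\chi_{0\hat\rho}W^B_{0\bar\beta}$ and $W^B_{02}U_{1\bar\alpha}W^B_{0\bar\beta}U_{1\bar\alpha}^*$. These are equal by the anti-Heisenberg relation.

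By hypothesis, $(\Id\otimes\varphi)\gamma^\flat(c)\otimes1$ commutes with $(\Id\otimes\psi\otimes\Id)(\delta^\sharp\otimes\Id)\delta_{\bar\beta}(d)$. Conjugate both by $U_{1\bar\alpha}^*$. By the claim and~\eqref{eq:flat}, the element $(\Id\otimes(\varphi\otimes\bar\alpha)\gamma)\gamma^\flat(c)$ commutes with $1\otimes(\psi\otimes\bar\beta)\delta(d)$. Now slice the first leg and use that $C$ is stable.
\end{proof}

\begin{definition}
A crossed product functor on $\Tame(\G)\times\Cont(\HH)$ \emph{admits compressions} if the following holds. Let $q\in\Mult(C)$ be a nonzero invariant projection such that the coaction on $qCq$ is continuous. Then, for each $D$, the map $j(c)j(d)\mapsto j(qcq)j(d)$ extends to a completely positive contraction $C\sq D\to(qCq)\sq D$.
\end{definition}

The functor $\boxtimes_\chi$ admits compressions: multiply on both sides by $q\otimes1\otimes1$.

\begin{theorem}\label{the:max}
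Let $\sq$ admit compressions and let $\chi$ be its bicharacter. For continuous coactions on $C$ and $D$, there are quotient maps
\[
C\boxtimes^{\max}_\chi D\to C\sq D\to C\boxtimes_\chi D.
\]
\end{theorem}

\begin{proof}
We begin in $\Test\sq D$. By Lemma~\ref{lem:invariant}, $j(p)$ commutes with $j(D)$, so $j(p)(\Test\sq D)j(p)=j(p)j(D)$. Given $\xi,\eta\in\Kils$ and $d\in D$, there is therefore $d'\in D$ with $j(\xi)^*j(d)j(\eta)=j(p)j(d')$. Applying $\Lambda_{\Test,D}$ gives
\[
\xi_1^*U_{1\alpha}^*\,\delta_\beta(d)_{23}\,U_{1\alpha}\eta_1=p\otimes\delta_\beta(d').
\]
Since $\delta_\beta$ is injective, \eqref{eq:sharp} identifies $d'$. We get
\begin{equation}\label{eq:corner}
j(\xi)^*j(d)j(\eta)=j(p)\,j\bigl(\xi_1^*\delta^\sharp(d)\eta_1\bigr).
\end{equation}

Give $\Test\otimes C$ the coaction $\tilde\gamma$ of Example~\ref{exa:test}. The morphism $\Test\to\Test\otimes C$, $k\mapsto k\otimes1$, is equivariant. So~\eqref{eq:corner} also holds in $\Mult((\Test\otimes C)\sq D)$.

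Represent $(\Test\otimes C)\sq D$ faithfully. The Hilbert space has the form $(\C\oplus\Kils)\otimes\Hils_0$, with $j(k\otimes c)=k\otimes\varphi(c)$ for a representation $\varphi$ of $C$. The operator $j(d)$ commutes with $p\otimes1$. So~\eqref{eq:corner} says that
\[
j(d)=\psi(d)\oplus(\Id\otimes\psi)\delta^\sharp(d)
\]
for a representation $\psi$ of $D$ on $\Hils_0$. By~\eqref{eq:flat}, the multiplier $0\oplus\gamma^\flat(c)$ of $\Test\otimes C$ is invariant. By Lemma~\ref{lem:invariant}, its image commutes with $j(d)$. This means that $\varphi$ and $\psi$ $\chi$-commute.

The corner of $(\Test\otimes C)\sq D$ cut out by $p\otimes1$ is $E_0\defeq\varphi(C)\cdot\psi(D)$. Compression restricts to a positive map $\Phi\colon E_0\to C\sq D$ with $\Phi(\varphi(c)\psi(d))=j_C(c)j_D(d)$. This map is left $C$-linear and right $D$-linear. As it preserves adjoints, it is also left $D$-linear. Hence it is multiplicative, so it is a quotient map. Therefore $j_C$ and $j_D$ $\chi$-commute, and Lemma~\ref{lem:RT} applies.
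\end{proof}

\section{Monoidal structures}

In this section, $\HH=\G$ and $W\defeq W^A$. All coactions are continuous, and $\G$ need not be regular. An \emph{R-matrix} is a bicharacter $\Rmat\in\U(\hat A\otimes\hat A)$ with $\Rmat_{12}W_{13}W_{23}=W_{23}W_{13}\Rmat_{12}$.

\begin{definition}
A crossed product functor on $\Cont(\G)\times\Cont(\G)$ is \emph{diagonal} if each $C\sq D$ carries a continuous coaction for which $j_C$ and $j_D$ are equivariant. It is \emph{monoidal} if, in addition, there are isomorphisms $(C\sq D)\sq E\cong C\sq(D\sq E)$ that intertwine the morphisms from $C$, $D$ and $E$.
\end{definition}

For an R-matrix $\Rmat$, the functor $\boxtimes_\Rmat$ is monoidal by~\cite{MRW2}.

\begin{theorem}\label{the:monoidal}
Let $\sq$ be a monoidal crossed product functor. There is exactly one R-matrix $\Rmat$ for which there are quotient maps
\[
C\boxtimes^{\max}_\Rmat D\to C\sq D\to C\boxtimes_\Rmat D\qquad\text{for all }C,D.
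\]
The second map is equivariant. It is an isomorphism for all $C$ and $D$ if and only if $\sq$ preserves injective morphisms. In particular, a monoidal crossed product functor exists if and only if $\G$ has an R-matrix.
\end{theorem}

\begin{lemma}\label{lem:independent}
Let $f\colon A\to C$ and $g\colon A\to D$ be equivariant morphisms. Then $T(j_Cf,j_Dg)\in\U(\hat A\otimes\hat A\otimes(C\sq D))$ does not depend on $g$.
\end{lemma}

\begin{proof}
Let $g'$ be another choice and let $v\defeq W_{1g}W_{1g'}^*\in\U(\hat A\otimes D)$. By~\eqref{eq:W},
\[
(\Id\otimes\delta)v=W_{1g}W_{13}W_{13}^*W_{1g'}^*=v\otimes1.
\]
So the slices of $v$ are invariant. By Lemma~\ref{lem:invariant}, $v_{2,j_D}$ commutes with $W_{1,j_Cf}$. It therefore cancels when we insert $W_{2,j_Dg}=v_{2,j_D}W_{2,j_Dg'}$ into $T(j_Cf,j_Dg)$.
\end{proof}

\begin{lemma}\label{lem:Rmatrix}
Let $f,g\colon A\to E$ be equivariant morphisms with $T(f,g)=\Rmat_{12}$. Then $\Rmat$ is an R-matrix.
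\end{lemma}

\begin{proof}
It is a bicharacter by Lemma~\ref{lem:T}(1). The coaction on $E$ turns $f$ and $g$ into $f*\Id_A$ and $g*\Id_A$. So Lemma~\ref{lem:T}(2) gives $\Rmat_{12}=W_{13}^*W_{23}^*\Rmat_{12}W_{13}W_{23}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:monoidal}}]
First we construct $\Rmat$. Let $E\defeq A\sq A$, with its morphisms $j_1,j_2\colon A\to E$. Let $k_1,k_2,k_3$ be the three morphisms from $A$ to $E\sq A\cong A\sq E$. Lemma~\ref{lem:independent} for $A\sq E$ gives $T(k_1,k_2)=T(k_1,k_3)$.

Choose an $\Lils$-pair $(\alpha,\beta)$ on $\Hils$. Lemma~\ref{lem:Lpair} gives a morphism $E\sq A\to E\otimes A\otimes\Comp(\Hils)$. It turns $k_1$, $k_2$ and $k_3$ into $(j_1*\alpha)_{13}$, $(j_2*\alpha)_{13}$ and $(\Id_A*\beta)_{23}$. By Lemma~\ref{lem:T}(2), our equation becomes
\[
W_{1\alpha}^*W_{2\alpha}^*\,T(j_1,j_2)\,W_{1\alpha}W_{2\alpha}=T(\alpha,\beta).
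\]
Only $T(j_1,j_2)$ involves the leg $E$. So this leg is trivial, that is, $T(j_1,j_2)=\Rmat_{12}$. By Lemma~\ref{lem:Rmatrix}, $\Rmat$ is an R-matrix.

Every $\Lils$-pair comes from a representation of $E$ and is therefore $\Rmat$-Heisenberg. So Lemma~\ref{lem:Lpair} gives quotient maps $C\sq D\to C\boxtimes_\Rmat D$. Together with Theorem~\ref{the:existence}, it also gives the statement about injectivity. These maps are equivariant because both coactions are determined on $C$ and $D$. By Lemma~\ref{lem:T}(2), the two copies of $A$ in $A\boxtimes_{\Rmat'}A$ satisfy $T=\Rmat'_{12}$. This shows that $\Rmat$ is unique.

It remains to construct the first map. Let $F\defeq C\sq D$, with coaction $\epsilon$. For $c\in C$, let
\[
x\defeq U_{1j_A}\,(\Id\otimes j_C)\gamma^\flat(c)\,U_{1j_A}^*\in\Mult(\Comp\otimes(A\sq C)).
\]
The coaction on $A\sq C$ sends $U_{1j_A}$ to $U_{1j_A}U_{13}$. By~\eqref{eq:flat}, it sends $x$ to $x\otimes1$. So the slices of $x$ commute with $D$ in $(A\sq C)\sq D\cong A\sq F$, by Lemma~\ref{lem:invariant}. Pass to the quotient $A\boxtimes_\Rmat F$. We find that $(\Id\otimes\iota_Fj_C)\gamma^\flat(c)$ commutes with
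\[
U_{1\iota_A}^*\bigl(1\otimes\iota_Fj_D(d)\bigr)U_{1\iota_A}
=(\Id\otimes\iota_F)\epsilon^\sharp(j_D(d))
=(\Id\otimes\iota_Fj_D)\delta^\sharp(d).
\]
The first equality uses~\eqref{eq:sharp} and $U_{1\iota_A}=U_{12}U_{1\alpha}$, where $U_{12}$ commutes with $1\otimes\iota_F(F)$. The second uses that $j_D$ is equivariant. Since $\iota_F$ is injective, $j_C$ and $j_D$ $\Rmat$-commute. Now apply Lemma~\ref{lem:RT}.
\end{proof}

For regular quantum groups, the R-matrix does not even require associativity.

\begin{corollary}
Let $\G$ be regular. The bicharacter of any diagonal crossed product functor is an R-matrix.
\end{corollary}

\begin{proof}
The two copies of $A$ in $E_\Lils$ are equivariant. They satisfy $T=\chi_{12}$ by the proof of Theorem~\ref{the:main}. So Lemma~\ref{lem:Rmatrix} applies.
\end{proof}

\section{Examples}

Sections \ref{sec:twotame} and~\ref{sec:exotic} show that hypotheses in Theorems \ref{the:existence} and~\ref{the:max} cannot be dropped. Section~\ref{sec:nonsemiregular} concerns the case left open by Corollary~\ref{cor:main}.

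\subsection{Two tame coactions}\label{sec:twotame}

Let $\HH=\hat\G$ and $\chi=W^A$, and let $(\alpha,\beta)$ be a $\chi$-Heisenberg pair. Let $C=\Test$. Let $D=\Comp(\C\oplus\Kils)$, with the tame coaction of $\HH$ defined as in Example~\ref{exa:test} by $U'\defeq(\rho\otimes\Id)W^B$.

Suppose that $\iota_C(C)\cdot\iota_D(D)$ is a $\Cst$-algebra. Cutting down with the invariant projections gives $\iota_C(\Kils)^*\cdot\iota_D(\Kils)=\iota_D(\Kils)\cdot\iota_C(\Kils)^*$. The Heisenberg relation implies $U_{1\alpha}^*U'_{2\beta}=U'_{2\beta}Z_{12}U_{1\alpha}^*$, where $Z\defeq(\hat\rho\otimes\rho)(W^A)^*$ is the complex conjugate of $\WW$. Thus
\[
\iota_C(\xi)^*\iota_D(\eta)=U'_{2\beta}(\xi_1^*Z\eta_2)U_{1\alpha}^*,\qquad
\iota_D(\eta)\iota_C(\xi)^*=U'_{2\beta}(\eta_2\xi_1^*)U_{1\alpha}^*.
\]
It follows that $\mathcal C(\WW)=\Comp(\Hils_A)$. So for every non-regular $\G$, Theorem~\ref{the:existence} fails if $\delta$ is only assumed to be tame.

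\subsection{A functor that is not a quotient of the maximal product}\label{sec:exotic}

Let $P$ be the twisted group $\Cst$-algebra of the discrete group $\Q^2$, generated by unitaries $w_v$ with $w_vw_{v'}=\mathrm e^{\mathrm i\det(v,v')}w_{v+v'}$. It is separable, nuclear, and simple~\cite{Slawny}. Give $\mathrm{SL}_2(\Q)$ the discrete topology. The locally compact group $G\defeq\widehat{\Q^2}\rtimes\mathrm{SL}_2(\Q)$ acts on $P$ by the dual action and by $g\cdot w_v=w_{gv}$. We take $A=B=\mathrm C_0(G)$, so that continuous coactions are continuous $G$-actions.

\begin{theorem}\label{the:exotic}
There is a crossed product functor on pairs of $G$-$\Cst$-algebras that maps onto $C\otimes D$, such that the two copies of $P$ in $P\sq P$ do not commute. This functor is not a quotient of $\boxtimes^{\max}_\chi$ for any $\chi$.
\end{theorem}

\begin{lemma}\label{lem:exotic}
There are representations $\varphi$ and $\psi$ of $P$ on the same Hilbert space that do not commute, such that $E\defeq\varphi(P)\cdot\psi(P)$ is a $\Cst$-algebra with a quotient map $q\colon E\to P\otimes P$.
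\end{lemma}

\begin{proof}
Let $\lambda$ be the regular representation of $P$ on $\ell^2(\Q^2)$. Let $\varphi\defeq\lambda\otimes1$, acting on $\Hils\defeq\ell^2(\Q^2)\otimes\ell^2(\Q^2)$. The algebras $P$ and $P\otimes P$ are simple, unital and infinite-dimensional. So their representations are faithful and have no nonzero compact operators in their range. By Voiculescu's theorem~\cite{Voi}, any two representations of $P$ on separable Hilbert spaces are unitarily equivalent modulo compact operators. Hence there is an irreducible representation $\psi$ on $\Hils$ such that $\psi(y)-1\otimes\lambda(y)$ is compact for all $y$. It does not commute with $\varphi$.

Let $E_1\defeq(\lambda\otimes\lambda)(P\otimes P)+\Comp(\Hils)$, and let $q\colon E_1\to P\otimes P$ be the quotient map by the compact operators. Then $E\subseteq E_1$ and $q(\varphi(x)\psi(y))=x\otimes y$. We claim that $E=E_1$.

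A bounded functional on $E_1$ has the form $z\mapsto\operatorname{Tr}(Sz)-\nu(q(z))$, with $S$ of trace class and $\nu\in(P\otimes P)^*$. Suppose that it vanishes on $E$, that is,
\[
\operatorname{Tr}(S\varphi(x)\psi(y))=\nu(x\otimes y)\qquad\text{for all }x,y\in P.
\]
Let $u\defeq w_{(1,0)}$ and let $h_1,\dotsc,h_n$ be a continuous partition of unity on the circle. For contractions $y_i\in P$, we have $\norm{\sum_ih_i(u)\otimes y_i}\le1$. Since $\psi$ is irreducible, Kaplansky's density theorem gives $\sum_i\norm{S\varphi(h_i(u))}_1\le\norm\nu$.

Let $\xi=S^*\eta$ for a unit vector $\eta$, and let $m$ be the spectral measure of $\varphi(u)$ at $\xi$. Then $\norm{S\varphi(h_i(u))}_1\ge\norm{\varphi(h_i(u))\xi}$, so that $\sum_i\norm{h_i}_{L^2(m)}\le\norm\nu$. The measure $m$ has no atoms because $\varphi(u)$ is a multiple of the bilateral shift. Let the $h_i$ approximate the characteristic functions of $n$ arcs of equal measure. This gives $\sqrt n\,\norm\xi\le\norm\nu$ for all $n$. Hence $S=0$, and then $\nu=0$. The Hahn--Banach theorem proves the claim.
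\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:exotic}}]
For a $G$-$\Cst$-algebra $C$, let $Z_C$ be the set of equivariant morphisms $C\to P$. Define $e_C\colon C\to\ell^\infty(Z_C,P)$ by $e_C(c)(z)\defeq z(c)$. The spectral subspaces for the compact group $\widehat{\Q^2}$ span a dense subspace of $C$. So $e_C(C)$ is the closed linear span of the spaces $L_v\otimes w_v$, where
\[
L_v\defeq\{h\in\ell^\infty(Z_C): h\otimes w_v\in e_C(C)\}.
\]
Since $\mathrm{SL}_2(\Q)$ is transitive on $\Q^2\setminus\{0\}$, all $L_v$ with $v\ne0$ are equal to the same space $L$. We have $L_vL_{v'}\subseteq L_{v+v'}$ and $L_v^*=L_{-v}$. So $L$ is a $\Cst$-algebra, $L=L\cdot L\subseteq L_0$, and $L$ is an ideal in $L_0$. Thus
\[
e_C(C)=L_0\otimes1+L\otimes P,
\]
which is nuclear. Similarly, $e_D(D)=M_0\otimes1+M\otimes P$ for a second $G$-$\Cst$-algebra $D$.

Let $Q\subseteq\ell^\infty(Z_C)\otimes\ell^\infty(Z_D)\otimes E$ be the closed linear span of the elements
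\[
s(c,d)\defeq\bigl((\Id\otimes\varphi)e_C(c)\bigr)_{13}\bigl((\Id\otimes\psi)e_D(d)\bigr)_{23}.
\]
It is the closure of
\[
L_0\otimes M_0\otimes1+L\otimes M_0\otimes\varphi(P)+L_0\otimes M\otimes\psi(P)+L\otimes M\otimes E.
\]
This space is self-adjoint, so $Q$ is a $\Cst$-algebra. Up to the order of the legs, $\Id\otimes\Id\otimes q$ maps $Q$ onto $e_C(C)\otimes e_D(D)$. The algebra $C\otimes_{\max}D$ maps onto $e_C(C)\otimes e_D(D)$ as well. By nuclearity, the kernel $J$ of the latter map is the closed linear span of the elementary tensors $c\otimes d$ with $e_C(c)=0$ or $e_D(d)=0$.

Let $C\sq D\subseteq(C\otimes_{\max}D)\oplus Q$ be the pullback of these two surjections. The closed linear span of the elements $(c\otimes d,s(c,d))$ contains $J\oplus0$ and has dense image in $(C\sq D)/(J\oplus0)\cong Q$. So it is all of $C\sq D$. Thus $C\sq D$ is a crossed product, and it maps onto $C\otimes D\neq0$.

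Every commuting pair of representations of $C$ and $D$ defines a representation of $C\sq D$. So does every pair $(\varphi z,\psi z')$ with $z\in Z_C$ and $z'\in Z_D$. These representations separate the points of $C\sq D$. Both kinds of pairs are preserved by composition with equivariant morphisms. Hence $\sq$ is a crossed product functor. Taking $z=z'=\Id_P$ shows that the copies of $P$ in $P\sq P$ do not commute.

Suppose that $\sq$ were a quotient of $\boxtimes^{\max}_\chi$. Then $\Test\boxtimes^{\max}_\chi B$ would map onto both $\Test\boxtimes_\chi B$ and $\Test\otimes B=\Test\boxtimes_1B$. Corollary~\ref{cor:unique} would give $\chi=1$. But $P\sq P$ is not a quotient of $P\otimes_{\max}P$ as a crossed product.
\end{proof}

\subsection{Non-semi-regular quantum groups}\label{sec:nonsemiregular}

Suppose that $\mathcal C(\WW)$ contains no nonzero compact operator. This happens for the non-semi-regular locally compact quantum groups constructed in~\cite{BSV}. Let $\HH=\hat\G$. We show that the coaction on $\Test$ in Theorem~\ref{the:converse}(3) cannot be replaced by $(A,\Delta_A)$.

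\begin{proposition}
Let $(\alpha,\beta)$ be the direct sum of a commuting pair and a $W^A$-Heisenberg pair. It is not a Heisenberg pair. Nevertheless,
\[
\iota_A(A)\cdot\iota_B(B)=(A\otimes B)\oplus(A\boxtimes_{W^A}B)
\]
is a $\Cst$-algebra.
\end{proposition}

\begin{proof}
The first claim holds because $W^A\neq1$. For a bicharacter $\chi$ and a bounded functional $\mu$ on $A\boxtimes_\chi B$, let
\[
\hat\mu\defeq(\hat\pi\otimes\pi\otimes\mu)\bigl((W^A_{1\iota_A})^*W^B_{2\iota_B}\bigr).
\]
This operator determines the values $\mu(\iota_A(a)\iota_B(b))$ and is determined by them. By Lemma~\ref{lem:T}(2), we have $T(\iota_A,\iota_B)=\chi_{12}$, so that
\[
(W^A_{1\iota_A})^*W^B_{2\iota_B}=W^B_{2\iota_B}\,\chi_{12}^*\,(W^A_{1\iota_A})^*.
\]
Write $\mu$ as $z\mapsto\zeta^*z\zeta'$ in some representation. Approximate the vectors $(W^A_{\hat\pi\iota_A})^*(\xi\otimes\zeta')$ and $(W^B_{\pi\iota_B})^*(\eta\otimes\zeta)$ by sums of elementary tensors. This shows that $\eta_2^*\hat\mu\xi_1$ lies in the closed linear span of the operators $(\eta'_2)^*(\hat\pi\otimes\pi)(\chi^*)\xi'_1$. That span is $\Comp(\Hils_A)$ for $\chi=1$, and it is $\mathcal C(\WW)^*$ for $\chi=W^A$.

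Now let a functional $(\mu,-\mu')$ on the direct sum annihilate $\iota_A(A)\cdot\iota_B(B)$. Then $\hat\mu=\hat\mu'$. So $\eta_2^*\hat\mu\xi_1\in\Comp(\Hils_A)\cap\mathcal C(\WW)^*=0$ for all $\xi$ and $\eta$. Hence $\mu$ and $\mu'$ vanish, and the Hahn--Banach theorem finishes the proof.
\end{proof}

\end{document}
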